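\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}

\title[Flows of H\"older vector fields]
{On flows of H\"older vector fields\\ and their Trouv\'e group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge1$ and $\be\in(0,1]$. Nenning and Rainer proved that time-dependent
$C^{n,\be}_0$-vector fields on $\R^d$ with integrable norm have flows in the
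group $\cD^{n,\be}(\R^d)$ of H\"older diffeomorphisms, and that the time-one
maps fill the identity component of this group. We give a short,
self-contained proof. The flow is obtained, together with all its regularity,
from one contraction for the supremum norm on a H\"older ball. Neither
differentiable dependence on initial values, nor Fa\`a di Bruno's formula, nor
Gronwall's inequality is needed. As a complement we show that the flow map is
H\"older continuous of order $\be-\al$ into $\cD^{n,\al}(\R^d)$, $\al<\be$,
also for $n=1$, and that it is in general discontinuous for $\al=\be$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\in\N_{\ge1}$, $\be\in(0,1]$, and $I=[0,1]$. Let $\fX_{n,\be}$ be the set
of \emph{pointwise time-dependent $C^{n,\be}_0$-vector fields}. These are the
maps $u:I\times\R^d\to\R^d$, measurable in $t$ for each fixed $x$, such that
every $u(t):=u(t,\cdot)$ lies in the H\"older space $C^{n,\be}_0(\R^d,\R^d)$
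and $t\mapsto\|u(t)\|_{n,\be}$ is integrable. Bochner integrable fields are a
special case. A \emph{pointwise flow} of $u$ is a solution $\Phi=\Phi_u$ of
\begin{equation}\label{eq:flow}
  \Phi(t,x)=x+\int_0^t u(s,\Phi(s,x))\,ds,\qquad t\in I,\ x\in\R^d .
\end{equation}
We wish to compare the \emph{Trouv\'e group}
$\cG_{n,\be}(\R^d):=\{\Phi_u(1):u\in\fX_{n,\be}\}$, cf.\
\cite{Trouve,Younes}, with
\[
  \cD^{n,\be}(\R^d):=\big\{\Phi\in\Id+C^{n,\be}_0(\R^d,\R^d):
  \det d\Phi>0\text{ on }\R^d\big\},
\]
which carries the metric $\|\Phi-\Psi\|_{n,\be}$. The main theorem of Nenning
and Rainer \cite[Theorems 3.4, 4.6, 4.7]{NR} consists of three assertions.
\begin{enumerate}
\item[(A)] $\cD^{n,\be}(\R^d)$ is a group.
\item[(B)] Each $u\in\fX_{n,\be}$ has exactly one pointwise flow, and it is a
continuous curve in $\cD^{n,\be}(\R^d)$. Thus $C^{n,\be}_0$ is \emph{ODE closed}.
\item[(C)] $\cG_{n,\be}(\R^d)$ is the connected component
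$\cD^{n,\be}(\R^d)_0$ of the identity.
\end{enumerate}
The purpose of this paper is a simpler proof of (A)--(C), for all $n$ and $\be$
as above.

The obstacle in (B) is that $f\mapsto g\circ(\Id+f)$ need not be continuous on
$C^{n,\be}_0$, so the Picard operator cannot be expected to contract the
H\"older norm. On a short time interval, however, it preserves a H\"older ball
and contracts the supremum norm, and the ball is complete for the supremum norm.
The fixed point is therefore of class $C^{n,\be}_0$ by construction. Moreover,
the estimate which shows that the ball is preserved also gives continuity in
time for the H\"older norm.

For (A) we note that the derivative of $F=\Phi^{-1}$ has the form $A\circ F$
with $A=(d\Phi)^{-1}$, so that
\[
  d(g\circ F)=(dg\cdot A)\circ F .
\]
Hence the induction that bounds composition with $\Phi$ bounds composition with
$\Phi^{-1}$ just as well, and no higher derivative of $\Phi^{-1}$ has to be
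computed. Assertion (C) then follows by differentiating a path.

The same lemmas yield the continuity results of \cite{NR}. We obtain that the
flow map
\[
  \fX_{n,\be}\to C(I,\cD^{n,\al}(\R^d)),\quad u\mapsto\Phi_u,\qquad 0<\al<\be,
\]
is H\"older continuous of order $\be-\al$ on bounded sets for all $n\ge1$. An
example shows that the exponent is sharp and that continuity fails for
$\al=\be$. The cases $n=1$ and $\al=\be$ were left open after
\cite[Theorem 5.6]{NR}.

In \cite{NR} the proof of (B) starts from the $C^n$-theory of flows in
\cite{Younes}. The $n$-th variational equation is expanded by Fa\`a di Bruno's
formula, Gronwall's inequality is applied to its H\"older difference quotients,
and the decay of each derivative is checked afterwards. Further expansions of
this kind give (A). The later extension to Besov spaces \cite{Nenning} takes the
H\"older case from \cite{NR}. Sobolev spaces are treated in \cite{BV} and spaces
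of smooth functions in \cite{NR2}. The regularity theories of
\cite{BHM,Glockner,GS,Pinaud} concern topological groups, and
$\cD^{n,\be}(\R^d)$ is not one in general.

Our tools are classical; the contribution is the observation that they suffice.
That H\"older balls are closed under uniform convergence is a standard device in
invariant manifold theory, see Lanford \cite{Lanford} and Henry
\cite[Lemma 6.1.6]{Henry}. Combining a bound in a strong norm with contraction
in a weak norm is familiar from quasilinear equations, see Kato \cite{Kato}.
Estimates for products, compositions, and inverses of H\"older maps are found in
\cite{Hormander,LO}. Gluing short-time flows by right translations is common
practice, cf.\ \cite{Glockner,GS}, and the use of a polygon for (C) is taken
from \cite{NR}. We prove all the estimates we need. Apart from basic calculus,
dominated convergence, and the contraction principle, the proof of (A)--(C)
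quotes only Hadamard's global inverse function theorem, which \cite{NR} uses
too.

Section~\ref{sec:prelim} contains three lemmas on H\"older spaces. We prove (A)
in Section~\ref{sec:group}, and (B) and (C) in Section~\ref{sec:ode}. The
continuity results, which play no role in these proofs, are in
Section~\ref{sec:cont}.

\section{Definitions and preliminary lemmas}\label{sec:prelim}

\subsection{H\"older spaces}

All maps in this section are defined on $\R^d$ and take values in finite
dimensional normed spaces. Spaces of linear maps carry the operator norm. Put
\[
  \|f\|_0:=\sup_x|f(x)|,\qquad
  [f]_\be:=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\be}.
\]
For $k\ge0$, the space $C^{k,\be}_b$ consists of the $C^k$-maps $f$ for which
\[
  \|f\|_{k,\be}:=\max\big\{\|f\|_0,\dots,\|d^kf\|_0,[d^kf]_\be\big\}
\]
is finite. We write $f\in C^{k,\be}_0$ if in addition $f,\dots,d^kf$ vanish at
infinity. Finally, $C_0$ is the Banach space of continuous maps vanishing at
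infinity, with the norm $\|\cdot\|_0$. A bound for $\|f\|_{k,\be}$ always
includes the claim that $f$ is $C^k$. For $k\ge1$,
\begin{equation}\label{eq:rec}
  \|f\|_{k,\be}=\max\{\|f\|_0,\|df\|_{k-1,\be}\},\qquad
  \|f\|_{k-1,\be}\le2\|f\|_{k,\be};
\end{equation}
for the inequality, treat $|x-y|\le1$ and $|x-y|\ge1$ separately. All inductions
below rest on \eqref{eq:rec} and run over all target spaces at once.

\begin{lemma}\label{lem:closed}
Let $k\ge0$.
\begin{enumerate}
\item If $\|f_j\|_{k,\be}\le R$ and $f_j\to f$ uniformly, then
$\|f\|_{k,\be}\le R$.
\item $C^{k,\be}_0=C^{k,\be}_b\cap C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are clear for $k=0$. Let $k\ge1$. For $g\in C^{1,\be}_b$, $|v|=1$,
and $h>0$, the mean value inequality gives
\begin{equation}\label{eq:landau}
  |dg(x)v|\le h^{-1}|g(x+hv)-g(x)|+h^\be[dg]_\be .
\end{equation}
In (1) take $g=f_i-f_j$. Since $[dg]_\be$ is bounded independently of $i,j$, and
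$h$ is arbitrary, $(df_j)$ is uniformly Cauchy. So $f$ is $C^1$ and $df_j\to df$
uniformly. In (2) take $g=f\in C^{k,\be}_b\cap C_0$. Letting $|x|\to\infty$ and
then $h\to0$ shows $df\in C_0$. In both cases the induction hypothesis now
applies to $df$.
\end{proof}

\begin{lemma}\label{lem:int}
Let $J$ be an interval, and let $w(s)\in C^{k,\be}_b$, $s\in J$, be such that
$w(s,x)$ is measurable in $s$ for each $x$. If $\|w(s)\|_{k,\be}\le m(s)$ with
$m$ integrable, then $W(x):=\int_Jw(s,x)\,ds$ satisfies
$\|W\|_{k,\be}\le\int_Jm$. If all $w(s)$ lie in $C_0$, then so does $W$.
\end{lemma}

\begin{proof}
For $k=0$ the bound is the triangle inequality. For $k\ge1$ the difference
quotients of $w$ in $x$ are measurable in $s$ and bounded by $m(s)$. So
$d_xw(s,x)$ is measurable in $s$, and by dominated convergence $W$ is $C^1$ with
$dW(x)=\int_Jd_xw(s,x)\,ds$. The bound follows by induction. The last claim is
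again dominated convergence.
\end{proof}

\subsection{Products, inverses, and composition}

A dot stands for any bilinear map with $|v\cdot w|\le|v||w|$, applied pointwise.
For a matrix valued map $A$ we denote by $A^{-1}$ the pointwise inverse.

\begin{lemma}\label{lem:calc}
Let $k\ge0$ and $R>0$.
\begin{enumerate}
\item $\|f\cdot g\|_{k,\be}\le C(k)\|f\|_{k,\be}\|g\|_{k,\be}$.
\item If $A:\R^d\to GL_d(\R)$ satisfies $\|A\|_{k,\be}\le R$ and
$\|A^{-1}\|_0\le R$, then $\|A^{-1}\|_{k,\be}\le C(k,R)$.
\item Let $F:\R^d\to\R^d$ be a $C^1$-map with $dF=A$ or $dF=A\circ F$, where
$\|A\|_{k,\be}\le R$. Then $\|g\circ F\|_{l,\be}\le C(k,R)\|g\|_{l,\be}$ for
$0\le l\le k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds for the supremum norms are obvious. We use induction on $k$ in (1)
and (2), and on $l$ in (3). The inductions start with
\begin{gather*}
  [f\cdot g]_\be\le[f]_\be\|g\|_0+\|f\|_0[g]_\be,\\
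  [A^{-1}]_\be\le R^2[A]_\be,\qquad
  [g\circ F]_\be\le R^\be[g]_\be .
\end{gather*}
Here we used $P^{-1}-Q^{-1}=P^{-1}(Q-P)Q^{-1}$ and the fact that $F$ is
$R$-Lipschitz. For the induction steps, write
\begin{gather*}
  d(f\cdot g)=df\cdot g+f\cdot dg,\qquad
  d(A^{-1})=-A^{-1}\cdot dA\cdot A^{-1},\\
  d(g\circ F)=(dg\circ F)\cdot A\quad\text{or}\quad
  d(g\circ F)=(dg\cdot A)\circ F .
\end{gather*}
By \eqref{eq:rec} it suffices to bound the right-hand sides in the norm of one
order less. In the first formula the induction hypothesis does this, which
proves (1). In the other formulas it is done by (1) and the induction
hypothesis.
\end{proof}

From now on $n\ge1$ and $\be\in(0,1]$ are fixed, unless stated otherwise, and
$C^{n,\be}_0$ means $C^{n,\be}_0(\R^d,\R^d)$. Part (3) with $F=\Id+f$, $A=dF$,
and $k=n-1$ reads
\begin{equation}\label{eq:comp}
  \|g\circ(\Id+f)\|_{l,\be}\le C(n,R)\|g\|_{l,\be}
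  \qquad\text{if }\|f\|_{n,\be}\le R,\ 0\le l\le n .
\end{equation}
If $g$ vanishes at infinity, so does $g\circ(\Id+f)$, because $f$ is bounded.

\section{The group of H\"older diffeomorphisms}\label{sec:group}

Hadamard's theorem states that a $C^1$-map $\Phi:\R^d\to\R^d$ with nowhere
vanishing Jacobian determinant and $|\Phi(x)|\to\infty$ as $|x|\to\infty$ is a
$C^1$-diffeomorphism; see \cite[Corollary 4.3]{Palais}. It applies to every
$\Phi\in\cD^{n,\be}(\R^d)$, since $\Phi-\Id$ is bounded.

\begin{theorem}\label{thm:group}
$\cD^{n,\be}(\R^d)$ is an open subset of $\Id+C^{n,\be}_0$ and a group under
composition. Right translations are continuous, and
$\Phi\mapsto\|\Phi^{-1}-\Id\|_{n,\be}$ is locally bounded.
\end{theorem}

\begin{proof}
We have $(\Id+\psi)\circ(\Id+\phi)=\Id+\phi+\psi\circ(\Id+\phi)$. By
\eqref{eq:comp} and Lemma~\ref{lem:closed}(2), $\cD^{n,\be}(\R^d)$ is stable
under composition and right translations are continuous.

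Fix $\Phi_0\in\cD^{n,\be}(\R^d)$. As $d\Phi_0$ tends to the identity matrix at
infinity, $K:=\|(d\Phi_0)^{-1}\|_0$ is finite. Let
$\Phi=\Id+\phi\in\Id+C^{n,\be}_0$ with $\|\Phi-\Phi_0\|_{n,\be}\le1/(2K)$. By
the Neumann series, each matrix on the segment from $d\Phi_0(x)$ to $d\Phi(x)$
has an inverse of norm at most $2K$. Thus $\det d\Phi>0$, which proves openness.
Moreover, Lemma~\ref{lem:calc}(2) bounds $A:=(d\Phi)^{-1}$ in $C^{n-1,\be}_b$,
uniformly in $\Phi$. Since
\[
  d(\Phi^{-1})=A\circ\Phi^{-1}\qquad\text{and}\qquad
  \Phi^{-1}-\Id=-\phi\circ\Phi^{-1},
\]
Lemma~\ref{lem:calc}(3) bounds $\|\Phi^{-1}-\Id\|_{n,\be}$, uniformly in $\Phi$.
Finally, $\phi\circ\Phi^{-1}$ vanishes at infinity and $\det A>0$. So
$\Phi^{-1}\in\cD^{n,\be}(\R^d)$, by Lemma~\ref{lem:closed}(2).
\end{proof}

\section{ODE closedness and the Trouv\'e group}\label{sec:ode}

\subsection{Construction of the flow}

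For $u\in\fX_{n,\be}$ put $\|u\|_{L^1}:=\int_0^1\|u(t)\|_{n,\be}\,dt$. If $y$ is
a continuous curve in $\R^d$, then $s\mapsto u(s,y(s))$ is measurable, as one
sees by approximating $y$ by step functions.

\begin{theorem}\label{thm:flow}
Each $u\in\fX_{n,\be}$ has a unique pointwise flow $\Phi$, and
$t\mapsto\Phi(t)$ is a continuous curve in $\cD^{n,\be}(\R^d)$. If
$\|u\|_{L^1}\le R$, then $\|\Phi(t)-\Id\|_{n,\be}\le C(n,R)$ for all $t\in I$.
\end{theorem}

\begin{proof}
Let $m(t):=\|u(t)\|_{n,\be}$, and let $M\ge1$ be a constant for which
\eqref{eq:comp} holds whenever $\|f\|_{n,\be}\le\frac12$. Divide $I$ into at
most $2M\|u\|_{L^1}+1$ intervals $J=[a,b]$ with $M\int_Jm\le\frac12$. For such
an interval consider
\[
  X:=\big\{\phi\in C(J,C_0(\R^d,\R^d)):
  \|\phi(t)\|_{n,\be}\le\tfrac12\text{ for all }t\in J\big\}
\]
with the metric $\sup_{t\in J}\|\phi(t)-\psi(t)\|_0$. By Lemma~\ref{lem:closed},
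$X$ is complete and its elements take values in $C^{n,\be}_0$. For $\phi\in X$
let
\[
  (T\phi)(t,x):=\int_a^tu(s,x+\phi(s,x))\,ds .
\]
By \eqref{eq:comp} and Lemma~\ref{lem:int}, $(T\phi)(t)\in C_0$ and
\begin{equation}\label{eq:strong}
  \|(T\phi)(t)-(T\phi)(t')\|_{n,\be}\le M\int_{t'}^tm(s)\,ds\le\tfrac12,
  \qquad a\le t'\le t\le b .
\end{equation}
As $(T\phi)(a)=0$, it follows that $T(X)\subseteq X$. Since $u(s)$ is
$m(s)$-Lipschitz, any two continuous curves $y,z:J\to\R^d$ satisfy
\begin{equation}\label{eq:weak}
  \int_J|u(s,y(s))-u(s,z(s))|\,ds\le\tfrac12\sup_J|y-z| .
\end{equation}
So $T$ is a contraction of $X$. Let $\phi_J$ be its fixed point. Then
$\Id+\phi_J(t)\in\cD^{n,\be}(\R^d)$, because $\|d\phi_J(t)\|_0\le\frac12$, and
this curve is continuous by \eqref{eq:strong}.

Now put $\Phi(0):=\Id$ and, on one interval $J=[a,b]$ after the other,
\[
  \Phi(t):=(\Id+\phi_J(t))\circ\Phi(a),\qquad t\in J .
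\]
By Theorem~\ref{thm:group}, this is a continuous curve in $\cD^{n,\be}(\R^d)$.
Evaluating $\phi_J=T\phi_J$ at the point $\Phi(a,x)$ gives
$\Phi(t,x)=\Phi(a,x)+\int_a^tu(s,\Phi(s,x))\,ds$, and hence \eqref{eq:flow}. Two
trajectories which agree at $a$ agree on $J$, by \eqref{eq:weak}, so the flow is
unique. The bound follows from \eqref{eq:comp}, since $\Phi(t)$ is a composite
of at most $2MR+1$ maps $\Id+f$ with $\|f\|_{n,\be}\le\frac12$.
\end{proof}

\subsection{The Trouv\'e group}

\begin{theorem}\label{thm:trouve}
We have $\cG_{n,\be}(\R^d)=\cD^{n,\be}(\R^d)_0$. Each element of this set is the
time-one map of a field $u$ which is $C^n$ on $I\times\R^d$ and bounded as a map
$I\to C^{n,\be}_0$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:flow} gives the inclusion $\subseteq$. Let
$\Phi\in\cD^{n,\be}(\R^d)_0$. Since $\cD^{n,\be}(\R^d)$ is open in
$\Id+C^{n,\be}_0$, it contains a polygon from $\Id$ to $\Phi$. Parametrize the
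polygon smoothly, coming to rest at each vertex. This gives a curve
\[
  \ga:\R\to\cD^{n,\be}(\R^d),\qquad \ga(t)=\Id+\sum_{j=1}^Nc_j(t)\phi_j,
\]
with $c_j\in C^\infty(\R)$, $\phi_j\in C^{n,\be}_0$, $\ga(0)=\Id$, and
$\ga(1)=\Phi$. Put
\[
  u(t):=\ga'(t)\circ\ga(t)^{-1},\qquad t\in I .
\]
The map $(t,x)\mapsto(t,\ga(t)(x))$ is a $C^n$-bijection of $\R^{1+d}$ with
invertible derivative. So its inverse is $C^n$, and hence $u$ is $C^n$. As
$\ga(I)$ is compact, Theorem~\ref{thm:group}, \eqref{eq:comp}, and
Lemma~\ref{lem:closed}(2) show that $u(I)$ is a bounded subset of $C^{n,\be}_0$.
The function $t\mapsto\|u(t)\|_{n,\be}$ is a supremum of continuous functions
and thus measurable. So $u\in\fX_{n,\be}$. Since $\ga'(t)=u(t)\circ\ga(t)$, its
flow is $\ga|_I$.
\end{proof}

This completes the proof of (A)--(C).

\section{Continuity of the flow map and of the group operations}
\label{sec:cont}

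\subsection{The flow map}

Differences are Lipschitz after the loss of one derivative, and interpolation
turns this into a H\"older estimate.

\begin{lemma}\label{lem:diff}
Let $0<\al<\be$, and let $f,f_1,f_2:\R^d\to\R^d$ have $C^{n,\be}_b$-norm at most
$R$. With $C=C(n,R)$,
\begin{enumerate}
\item $\|g\circ(\Id+f_1)-g\circ(\Id+f_2)\|_{n-1,\be}
\le C\|g\|_{n,\be}\|f_1-f_2\|_{n-1,\be}$,
\item $\|f\|_{n,\al}\le C\|f\|_{n-1,\be}^{\be-\al}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The difference equals
$\int_0^1\big(dg\circ(\Id+sf_1+(1-s)f_2)\big)\cdot(f_1-f_2)\,ds$. Apply
\eqref{eq:comp} with $l=n-1$, Lemma~\ref{lem:calc}(1), and Lemma~\ref{lem:int}.

(2) We may assume $\ep:=\|f\|_{n-1,\be}>0$; note that $\ep\le2R$. Taking
$g=d^{n-1}f$ and $h=\ep$ in \eqref{eq:landau} gives
$\|d^nf\|_0\le(1+R)\ep^\be$. Therefore
\[
  |d^nf(x)-d^nf(y)|\le2(1+R)\min\{\ep,|x-y|\}^\be
  \le2(1+R)\ep^{\be-\al}|x-y|^\al .
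\]
The derivatives of order less than $n$ are bounded by $\ep$, and both $\ep$ and
$\ep^\be$ are at most $(1+2R)\ep^{\be-\al}$.
\end{proof}

For $u,v\in\fX_{n,\be}$ the function $t\mapsto\|u(t)-v(t)\|_{n,\be}$ is
measurable. Indeed, the $x$-derivatives are measurable in $t$, and the suprema
may be taken over rational points.

\begin{theorem}\label{thm:cont}
Let $n\ge1$ and $0<\al<\be\le1$. If $u,v\in\fX_{n,\be}$ satisfy
$\|u\|_{L^1},\|v\|_{L^1}\le R$, then
\[
  \sup_{t\in I}\|\Phi_u(t)-\Phi_v(t)\|_{n,\al}
  \le C(n,R)\|u-v\|_{L^1}^{\be-\al}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:flow}, $\Phi_u(t)-\Id$ and $\Phi_v(t)-\Id$ are bounded in
$C^{n,\be}_0$ in terms of $n$ and $R$, and
$\delta(t):=\|\Phi_u(t)-\Phi_v(t)\|_{n-1,\be}$ is continuous. Write
\[
  u\circ\Phi_u-v\circ\Phi_v=(u\circ\Phi_u-u\circ\Phi_v)+(u-v)\circ\Phi_v .
\]
Lemma~\ref{lem:diff}(1), \eqref{eq:comp}, and Lemma~\ref{lem:int} give
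\[
  \delta(t)\le C\int_0^t\|u(s)\|_{n,\be}\,\delta(s)\,ds+C\|u-v\|_{L^1}.
\]
By Gronwall's inequality, $\delta(t)\le Ce^{CR}\|u-v\|_{L^1}$. Now apply
Lemma~\ref{lem:diff}(2).
\end{proof}

The next example adapts to flows the one in \cite[6.4]{LO} and
\cite[Lemma 3.5]{NR}.

\begin{example}
Let $d=1$ and $p:=n+\be-1$. Let $\chi\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$,
and put $\psi(x):=x_+^{p+1}\chi(x)$, where $x_+=\max\{x,0\}$. Then
$\psi\in C^{n,\be}_0$. Its time-one map $\Psi$ is given near $0$ by
\[
  \Psi(x)=x(1-px_+^p)^{-1/p}=x+x_+^{p+1}+\sum_{j\ge2}a_jx_+^{jp+1},
\]
so that $\Psi^{(n)}(x)=\Psi^{(n)}(0)+cx_+^\be+o(|x|^\be)$ with $c>0$. Let
$\Theta_\ep$ be the flow of $\chi$ at time $\ep\in(0,\frac12)$. It equals
$x+\ep$ on $[-\frac12,\frac12]$. Comparing the values of
$(\Psi\circ\Theta_\ep-\Psi)^{(n)}$ at $0$ and $-\ep$, we get for $0<\al\le\be$
\[
  \|\Psi\circ\Theta_\ep-\Psi\|_{n,\al}
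  \ge\frac{|\Psi^{(n)}(\ep)-2\Psi^{(n)}(0)+\Psi^{(n)}(-\ep)|}{\ep^\al}
  =(c+o(1))\,\ep^{\be-\al}.
\]
Since $\Theta_\ep\to\Id$ in $\cD^{n,\be}(\R)$, left translation by $\Psi$ is
discontinuous. Moreover, $\Psi\circ\Theta_\ep$ is the time-one map of the
Bochner integrable field $u_\ep$ which equals $2\ep\chi$ for $t<\frac12$ and
$2\psi$ for $t\ge\frac12$, and $\|u_\ep-u_0\|_{L^1}=\ep\|\chi\|_{n,\be}$. So the
exponent in Theorem~\ref{thm:cont} is optimal, and the flow map is discontinuous
for $\al=\be$.
\end{example}

\subsection{The intermediate groups}

Following \cite{NR}, let
\[
  C^{n,\be-}_0:=\bigcap_{0<\al<\be}C^{n,\al}_0\quad(0<\be\le1),\qquad
  C^{n,\be+}_0:=\bigcup_{\be<\al<1}C^{n,\al}_0\quad(0\le\be<1),
\]
with the projective and the inductive locally convex topology, respectively. We
call the spaces $C^{n,\al}_0$ which occur here the \emph{steps}. The same
intersections and unions define $\cD^{n,\be\pm}(\R^d)$ and $\fX_{n,\be\pm}$, and
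$\cG_{n,\be\pm}(\R^d)$ is the corresponding set of time-one maps.

An increasing subadditive modulus of continuity $\om$ is \emph{slowly vanishing}
if $\liminf_{t\downarrow0}\om(t)/t^r>0$ for all $r>0$. The group
$\cD^{n,\be\pm}(\R^d)$ is a \emph{$C^{0,\om}$ Lie group} if the following holds:
whenever $c$ is the product of two smooth curves or the inverse of a smooth
curve, the quotients $(c(t)-c(s))/\om(|t-s|)$ form a bounded set as $s\ne t$
range over a compact interval.

\begin{theorem}[{\cite[Theorems 3.11, 4.9]{NR}}]
$\cD^{n,\be\pm}(\R^d)$ is a $C^{0,\om}$ Lie group for each slowly vanishing
$\om$, and $\cD^{n,\be-}(\R^d)$ is a topological group. Moreover,
$\cG_{n,\be\pm}(\R^d)=\cD^{n,\be\pm}(\R^d)_0$.
\end{theorem}

\begin{proof}
Let $0<\al<\al'\le1$. By Lemma~\ref{lem:diff}(1) and \eqref{eq:comp},
composition in $\cD^{n,\al'}(\R^d)$ is locally Lipschitz if the target is given
the metric of $\|\cdot\|_{n-1,\al'}$. So is inversion, by
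Theorem~\ref{thm:group} and the identity
\[
  \Phi^{-1}-\Psi^{-1}=(\Phi^{-1}\circ\Psi-\Phi^{-1}\circ\Phi)\circ\Psi^{-1},
\]
which is used in \cite[Proposition 3.7]{NR}. Both operations are locally bounded
for $\|\cdot\|_{n,\al'}$. By Lemma~\ref{lem:diff}(2), they are locally H\"older
continuous of order $\al'-\al$ into $\cD^{n,\al}(\R^d)$. In particular,
$\cD^{n,\be-}(\R^d)$ is a topological group.

A bounded subset of $C^{n,\be-}_0$ is bounded in every step. We claim that a
bounded set $S\subseteq C^{n,\be+}_0$ is contained and bounded in some step.
Otherwise, let $\al_j\downarrow\be$, let $B_j$ be the closed unit ball of
$C^{n,\al_j}_0$, and choose $f_j\in S\setminus jB_j$. By Lemma~\ref{lem:closed},
$B_j$ is closed in $C_0$. So the Hahn--Banach theorem gives $\lambda_j\in C_0^*$
with $|\lambda_j|\le1$ on $B_j$ and $\lambda_j(f_j)>j$. Since
$B_k\subseteq2B_j$ for $j\ge k$, the seminorm $\sup_j|\lambda_j|$ is bounded on
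each $B_k$, hence continuous on $C^{n,\be+}_0$. But it is unbounded on $S$, a
contradiction.

On a compact interval a smooth curve has bounded values and bounded difference
quotients. It is therefore Lipschitz into every step (for $-$) or some step (for
$+$). By the first paragraph, products and inverses of smooth curves are
H\"older continuous into every step, respectively some step. As
$t^r\le C\om(t)$ on bounded intervals for each $r>0$, the $C^{0,\om}$ property
follows.

Theorem~\ref{thm:flow}, applied in the steps, gives
$\cG_{n,\be\pm}(\R^d)\subseteq\cD^{n,\be\pm}(\R^d)_0$. Conversely,
$\cD^{n,\be\pm}(\R^d)$ is open in $\Id+C^{n,\be\pm}_0$, because the argument for
openness in Theorem~\ref{thm:group} involves only the continuous seminorm
$\|d\phi\|_0$. So each element of the identity component is joined to $\Id$ by a
polygon. Having finitely many vertices, the polygon lies in every step,
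respectively some step, and the proof of Theorem~\ref{thm:trouve} applies.
\end{proof}

\end{document}
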